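# A short proof of the minimal decomposition theorem for $p$-adic homographies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Fan, Liao and Wang proved that a homography of infinite order with no fixed point on $\mathbb P^1(\mathbb Q_p)$ splits the projective line into finitely many conjugate odometers. They counted these odometers in five separate theorems. We give a short elementary proof that treats all primes at once and yields a single formula for the count. We also recover the invariant measures and show that no homography is minimal on $\mathbb P^1(\mathbb Q_2)$.

## 1. Introduction

Let
$$\phi(x)=\frac{ax+b}{cx+d},\qquad a,b,c,d\in\mathbb Q_p,\quad ad-bc\ne0 .$$
Assume that **$\phi$ has no fixed point in $\mathbb P^1(\mathbb Q_p)$ and $\phi^n\neq\mathrm{id}$ for all $n\ge1$.** Then $c\ne0$, and $\Delta=(d-a)^2+4bc$ is not a square in $\mathbb Q_p$. Put
$$K=\mathbb Q_p(\sqrt\Delta),\qquad \lambda=\frac{a+d+\sqrt\Delta}{a+d-\sqrt\Delta}.$$

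We use only the basic facts about a quadratic extension $K$ of $\mathbb Q_p$. It is locally compact for the absolute value with $|p|=1/p$, and its conjugation $z\mapsto\bar z$ is an isometry. It is of one of two types.

- *Unramified:* $|K^*|=p^{\mathbb Z}$, the residue field is $\mathbb F_{p^2}$, and conjugation acts nontrivially on the residue field.
- *Ramified:* $|K^*|=p^{\mathbb Z/2}$ and the residue field is $\mathbb F_p$. We then fix any $\pi\in K$ with $|\pi|=p^{-1/2}$.

Since $\lambda\bar\lambda=1$, we have $|\lambda|=1$. Let $\ell$ be the multiplicative order of $\lambda$ in the residue field; it is prime to $p$. Set
$$R=p^{-1/(p-1)},\qquad L=\begin{cases}1+1/p&\text{if $K$ is unramified,}\\ 2\,|\pi-\bar\pi|&\text{if $K$ is ramified.}\end{cases}$$

A *minimal set* is a nonempty closed invariant set in which every forward orbit is dense. The *adding machine* is the map $x\mapsto x+1$ on an odometer $\varprojlim_j\mathbb Z/mp^j\mathbb Z$. It is minimal because the nonnegative integers are dense in the odometer.

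**Theorem.** *The line $\mathbb P^1(\mathbb Q_p)$ is the disjoint union of finitely many open minimal sets of $\phi$. On each of them, $\phi$ is topologically conjugate to the adding machine on $\varprojlim_j\mathbb Z/\ell p^j\mathbb Z$, and $\ell$ divides $p+1$. There are integers $k\ge1$ with $|\lambda^k-1|<R$, and for any such $k$ the number of minimal sets is*
$$N=\frac{L\,|k|}{\ell\,|\lambda^k-1|}. \tag{1}$$
*Moreover $K=\mathbb Q_p(\lambda)$, so $N$ is determined by $\lambda$.*

In terms of the $p$-adic logarithm, which we shall not need, (1) reads $N=L/(\ell\,|\log\lambda|)$.

### Previous work

The decomposition, the odometers and the values of $N$ are due to Fan, Fan, Liao and Wang [4]. See their Theorems 1.1 and 1.2 and, for the counts, their Theorems 5.3, 5.4 and 5.7–5.9 (we use the arXiv numbering). I know of no other proof.

They conjugate $\phi$ over $K$ to $z\mapsto\lambda z$ and analyse this map on the whole unit sphere of $K$ by the cycle-lifting method of DesJardins and Zieve. They then use the classification of quadratic extensions, and the distances from the fixed points to $\mathbb Q_p$, to determine level by level which disks meet the image of $\mathbb P^1(\mathbb Q_p)$. Minimality is proved separately for five families of fields. The argument occupies Sections 2, 4 and 5 of [4].

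### What is new

The main contribution is the proof in Section 2. We keep the conjugacy of [4], but use the fact that the image of $\mathbb P^1(\mathbb Q_p)$ is a *group*. The theorem then comes down to dividing the order of a finite group by the order of one of its elements. This one division gives finiteness, minimality, the odometer and the count.

The proof needs no cycle lifting, no list of quadratic extensions and no separate treatment of $p=2$ or $p=3$. Nor does it use $p$-adic Lie theory or the structure theorem for unit groups.

Section 3 obtains all the counts of [4] by substitution in (1). Section 4 treats the invariant measures and shows that $N$ is even when $p=2$. Neither section is needed for the proof of the Theorem.

The ingredients are classical, and all are proved below. Lemma 1 is the Cayley transform, or Hilbert's Theorem 90 for a quadratic extension. Lemma 3 is "lifting the exponent". The decomposition of a multiplication map into cosets was used on $\mathbb Z_p^\times$ by Oselies and Zieschang [6]; see also Coelho and Parry [3]. The group $T$ below is a $p$-adic rotation group $\mathrm{SO}(2)$. For its parametrisation, Haar measure and finite quotients, compare [1, 2].

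## 2. Proof of the Theorem

Let $T=\{z\in K: z\bar z=1\}$. This is a compact abelian group, and its elements have absolute value $1$.

**Lemma 1 ($\phi$ is a rotation).** *For every $\theta\in K\setminus\mathbb Q_p$, the map*
$$g_\theta(x)=\frac{x-\bar\theta}{x-\theta},\qquad g_\theta(\infty)=1,$$
*is a homeomorphism from $\mathbb P^1(\mathbb Q_p)$ onto $T$. For $\theta=(a-d+\sqrt\Delta)/(2c)$ we have $g_\theta\circ\phi=\lambda\, g_\theta$.*

*Proof.* The map $g_\theta$ is a homeomorphism of $\mathbb P^1(K)$, and $g_\theta(\bar x)=1/\overline{g_\theta(x)}$. Hence $g_\theta(x)\in T$ if and only if $g_\theta(\bar x)=g_\theta(x)$, that is, $\bar x=x$.

The stated $\theta$ is fixed by $\phi$, so
$$\phi(x)-\theta=\frac{(ad-bc)(x-\theta)}{(cx+d)(c\theta+d)}. \tag{2}$$
The same identity holds for $\bar\theta$. Divide it by (2) and note that $(c\theta+d)/(c\bar\theta+d)=\lambda$. ∎

Let $\omega$ be a unit with residue outside $\mathbb F_p$ if $K$ is unramified, and let $\omega=\pi$ if $K$ is ramified. In both cases
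$$|x-\omega|=\max(|x|,|\omega|)\qquad(x\in\mathbb Q_p). \tag{3}$$
Put $D=|\omega-\bar\omega|$. Then $0<D\le1$, and $D=1$ if $K$ is unramified. For $n\ge1$ let
$$r_n=Dp^{-n},\qquad T_n=\{z\in T:|z-1|\le r_n\}.$$
Each $T_n$ is an open subgroup of $T$, and its cosets are the closed balls of radius $r_n$ in $T$.

**Lemma 2 (the size of $T$).** *We have $[T:T_n]=L/r_n$ for $n\ge1$. If $z\in T_1$ and $z\ne1$, then $|z-1|=r_s$ for some $s\ge1$.*

*Proof.* The map $h=g_\omega$ satisfies
$$|h(x)-h(y)|=\frac{D\,|x-y|}{|x-\omega|\,|y-\omega|}.$$
Every point of $\mathbb P^1(\mathbb Q_p)$ has the form $1/x$ or $px$ with $x\in\mathbb Z_p$. Put $D'=D/(p|\omega|^2)$. For $x,y\in\mathbb Z_p$, formula (3) and continuity at $\infty$ give
$$|h(1/x)-h(1/y)|=D|x-y|,\qquad |h(px)-h(py)|=D'|x-y|,$$
$$|h(1/x)-h(py)|=D/|\omega|>r_1 .$$
So $T$ consists of two copies of $\mathbb Z_p$, with metrics scaled by $D$ and $D'$, at distance greater than $r_1$ from each other.

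We have $D'=D/p$ if $K$ is unramified and $D'=D$ if $K$ is ramified. Hence $D+D'=L$, and the two copies consist of $D/r_n$ and $D'/r_n$ balls of radius $r_n$. Finally, $T_1$ lies in the first copy, because that copy contains $1=h(\infty)$. This gives the last assertion. ∎

**Lemma 3 (powers).** *Let $u\in K$ with $|u-1|<1$.*

1. *We have $|u^p-1|\le|u-1|\max(|p|,|u-1|^{p-1})$. Consequently $u^{p^j}\to1$ as $j\to\infty$.*
2. *If $|u-1|<R$, then $|u^k-1|=|k|\,|u-1|$ for all $k\ge1$.*

*Proof.* Write $u=1+y$; we may assume $y\neq0$. By the binomial theorem, $u^p-1$ equals $py+y^p$ plus terms of absolute value at most $|py^2|$. This proves part 1.

If $|y|<R$, then $|y^p|<|py|$, which proves part 2 for $k=p$. If $p\nmid k$, then $u^k-1$ equals $ky$ plus terms of absolute value at most $|y|^2$, which proves part 2 for such $k$. The general case follows by factoring $k$. ∎

**Proof of the Theorem.** By Lemma 1 we may replace $\phi$ by the map $z\mapsto\lambda z$ on $T$, and $\lambda$ is not a root of unity. Since $T\cap\mathbb Q_p=\{\pm1\}$, we get $K=\mathbb Q_p(\lambda)$.

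Let $m$ be the order of $\lambda$ in the finite group $T/T_2$. By Lemma 2, $|\lambda^m-1|=r_s$ for some $s\ge2$. Since $r_s\le p^{-2}<R$, Lemma 3 gives $|\lambda^{mi}-1|=|i|\,r_s$ for all $i\geq1$. Therefore, for every $j\ge0$,
$$\lambda\ \text{ has order }\ mp^j\ \text{ in }\ T/T_{s+j}.$$
So the subgroup $\langle\lambda\rangle T_{s+j}$ of $T$ has index
$$\frac{L/r_{s+j}}{mp^j}=\frac{L}{m\,|\lambda^m-1|}, \tag{4}$$
which does not depend on $j$. These subgroups are nested and have the same finite index, so they are all equal to one compact open subgroup $H$.

Thus $H/T_{s+j}$ is cyclic of order $mp^j$ with generator $\lambda$. As $H$ is compact and the $T_{s+j}$ shrink to $\{1\}$, we obtain isomorphisms of topological groups
$$H\cong\varprojlim_j H/T_{s+j}\cong\varprojlim_j\mathbb Z/mp^j\mathbb Z,\qquad \lambda\mapsto1 .$$
So multiplication by $\lambda$ on $H$ is an adding machine. For $z\in T$, multiplication by $z$ conjugates this system to the one on $zH$. Hence the cosets of $H$ are the minimal sets, and their number is (4).

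It remains to pass from $m$ to $\ell$. We have $\ell\mid m$ because $|\lambda^m-1|<1$. Lemma 3, applied to $\lambda^\ell$, shows that $m\mid\ell p^j$ for large $j$. So $m$ is $\ell$ times a power of $p$. It follows that $m=\ell/|m|$ and that the odometer is $\varprojlim_j\mathbb Z/\ell p^j\mathbb Z$.

Next, $\ell$ divides $[T:T_2]$, which is $(p+1)p$ or $2p^2$. Both numbers divide $(p+1)p^3$, so $\ell\mid p+1$.

Finally, (4) is formula (1) for $k=m$. If $k$ is any positive integer with $|\lambda^k-1|<R$, then Lemma 3 gives
$$|m|\,|\lambda^k-1|=|\lambda^{km}-1|=|k|\,|\lambda^m-1|,$$
so (1) holds for $k$ too. ∎

The proof also exhibits the minimal sets. Let $g=g_\theta$ be the conjugacy of Lemma 1. Since $H=\langle\lambda\rangle T_s$, the minimal set containing $x$ is
$$\bigcup_{i=0}^{m-1}\bigl\{y\in\mathbb P^1(\mathbb Q_p): |g(y)-\lambda^i g(x)|\le|\lambda^m-1|\bigr\}.$$

## 3. The explicit counts

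We check that (1) contains every count in [4] for the maps considered here. Let $v$ be the valuation on $K$ with $v(K^*)=\mathbb Z$.

If $|\lambda^k+1|<R$, then Lemma 3 applied to $-\lambda^k$ gives $|\lambda^{2k}-1|=|2|\,|\lambda^k+1|$. Thus (1) extends to
$$N=\frac{L\,|k|}{\ell\,|\lambda^k-\varepsilon|}\qquad\text{whenever }\varepsilon=\pm1\text{ and }|\lambda^k-\varepsilon|<R. \tag{5}$$

Put $t=a+d$. Take $\varepsilon=1$ if $K$ is unramified or $|t|>|\sqrt\Delta|$, and $\varepsilon=-1$ otherwise. Substitution in (5) gives the following table.

| Case | $L$ | $k$ | $N$ | Theorem in [4] |
|---|---|---|---|---|
| (a) $p$ odd, $K$ unramified | $1+1/p$ | $\ell$ | $(p+1)\,p^{v(\lambda^\ell-1)-1}/\ell$ | 5.3 |
| (b) $p=2$, $K$ unramified | $3/2$ | $2\ell$ | $3\cdot2^{v(\lambda^{2\ell}-1)-2}/\ell$ | 5.7 |
| (c) $p$ odd, $K$ ramified | $2p^{-1/2}$ | $p$ | $2\,p^{(v(\lambda^p-\varepsilon)-3)/2}/\ell$ | 5.4 |
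| (d) $K=\mathbb Q_2(\sqrt n)$, $n=\pm2,\pm6$ | $2^{-1/2}$ | $1$ | $2^{(v(\lambda-\varepsilon)-1)/2}$ | 5.8 |
| (e) $K=\mathbb Q_2(\sqrt n)$, $n=-1,3$, $\lvert t\rvert\ne\lvert\sqrt\Delta\rvert$ | $1$ | $1$ | $2^{v(\lambda-\varepsilon)/2}$ | 5.9 (2), (3) |
| (f) $K=\mathbb Q_2(\sqrt n)$, $n=-1,3$, $\lvert t\rvert=\lvert\sqrt\Delta\rvert$ | $1$ | $2$ | $2^{(v(\lambda^2+1)-2)/2}$ | 5.9 (1) |

We verify the values of $L$ and the hypothesis of (5).

*The values of $L$.* In (c) and (d), $\Delta$ has odd $p$-adic valuation. So $|t|\ne|\sqrt\Delta|$, and we may take $\pi\in\mathbb Q_p\sqrt\Delta$, which gives $L=2\,|2\pi|$. In (e) and (f), take $\pi=1+\sqrt n$, which gives $L=2\,|2\sqrt n|=1$.

*The hypothesis in (a) and (b).* Here $|\lambda^\ell-1|\le1/p$, which is less than $R$ for odd $p$. For $p=2$, Lemma 3 gives $|\lambda^{2\ell}-1|\le1/4<R$.

*The hypothesis in (c), (d) and (e).* Since $|t|\neq|\sqrt\Delta|$, the identities
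$$\lambda-1=\frac{2\sqrt\Delta}{t-\sqrt\Delta},\qquad \lambda+1=\frac{2t}{t-\sqrt\Delta}$$
show that $|\lambda-\varepsilon|<|2|$. For $p=2$ this is the required bound, and $\ell=1$. For odd $p$ it shows that $\ell=1$ if $\varepsilon=1$ and $\ell=2$ if $\varepsilon=-1$. Lemma 3 applied to $\varepsilon\lambda$ then gives $|\lambda^p-\varepsilon|\le p^{-3/2}<R$.

*The hypothesis in (f).* Here $\ell=1$. The unit $w=\Delta/t^2$ is $n$ times the square of a unit, so $w\equiv3\pmod 4$. Hence
$$|\lambda^2+1|=|\lambda+\lambda^{-1}|=\left|\frac{2(1+w)}{1-w}\right|\le\frac14<R .$$

**Example.** Let $\phi(x)=1/(x+1)$, so that $\lambda=-(3+\sqrt5)/2$. For $p=3$ we have $\ell=4$ and $|\lambda^4-1|=1/3$, so $N=1$. For $p=2$ we have $\ell=3$ and $\lambda^3+1=-4(2+\sqrt5)$, so $N=2$. Both values agree with the examples in [4, Section 6].

## 4. Two consequences

The invariant measures are determined case by case in [4, Section 6]. They too are given by a single formula. Let $dx$ be Haar measure on $\mathbb Q_p$.

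**Corollary 1.** *Each minimal set carries exactly one $\phi$-invariant probability measure. It is the normalised restriction of*
$$d\nu=\frac{dx}{|cx^2+(d-a)x-b|}.$$

*Proof.* For each $n\ge s$, multiplication by $\lambda$ permutes the $T_n$-cosets in $zH$ cyclically. An invariant probability measure on $zH$ must give these cosets equal mass, and this determines the measure.

Let $Q(x)=cx^2+(d-a)x-b=c(x-\theta)(x-\bar\theta)$. It has no zero in $\mathbb Q_p$, and $|Q(x)|=|c|\,|x|^2$ for large $|x|$. So $\nu$ is finite, and positive on nonempty open sets.

Multiply (2) by the corresponding identity for $\bar\theta$, and use $(c\theta+d)(c\bar\theta+d)=ad-bc$. This gives $Q(\phi(x))=\phi'(x)Q(x)$. By change of variables, $\nu$ is invariant. ∎

**Corollary 2.** *If $p=2$, then $N$ is even. Consequently no element of $\mathrm{PGL}_2(\mathbb Q_2)$ acts minimally on $\mathbb P^1(\mathbb Q_2)$.*

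*Proof.* Since $\ell$ is odd, the group $H\cong\mathbb Z/\ell\mathbb Z\times\mathbb Z_2$ has no element of order two. So $-1\in T\setminus H$, and $T/H$ has even order. A homography not covered by the Theorem has a fixed point or has finite order, so it has a finite orbit. ∎

In particular, the conditions for minimality on $\mathbb P^1(\mathbb Q_2)$ listed in [4, Corollary 5.10] are never satisfied. Corollary 2 complements the result of [5] that no rational map of degree $2$, $3$ or $4$ with good reduction is minimal on $\mathbb P^1(\mathbb Q_2)$.
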